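# Learning weight aggregation logic in time independent of the structure

Claude

*Autonomous unpublished manuscript*

## Abstract

Van Bergerem and Schweikardt proved that concepts definable in the weight aggregation logic FOWA₁ can be agnostically PAC-learned on structures of polylogarithmic degree, in polylogarithmic time after pseudo-linear preprocessing.

We prove that on every effectively nowhere dense class, one index of almost linear size suffices to learn in time independent of both the size and the degree of the structure. For formulas with $\ell$ parameters and any sequence of $t$ examples, we find an exact empirical risk minimiser in time $O(t^{\ell+1+\eta})$. The learner is proper, and the logic contains both FOWA₁ and clique-guarded counting logic. No subgraph-closed class beyond the nowhere dense ones admits such a result.

For arbitrary structures of degree $d$, we obtain a proper learner with optimal sample complexity $O((\log d+\log(1/\delta))/\varepsilon^2)$. It also covers the distance-guarded extension that van Bergerem and Schweikardt conjectured to be learnable.

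## 1. Introduction

### 1.1 Setting

Let $\mathcal A$ be a finite relational structure with universe $A$, size $n=|A|$ and Gaifman graph $G$. A *clique tuple* is a tuple whose distinct entries are pairwise adjacent in $G$. The structure carries finitely many weight functions $w\colon A^j\to\Lambda$. Each takes values in a commutative ring $\Lambda$ and vanishes outside clique tuples.

An abelian group $M$ is treated as part of the ring $\mathbb Z\oplus M$, with $(i,a)(j,b)=(ij,ib+ja)$. If $M$ is finite, we use $(\mathbb Z/|M|)\oplus M$ instead.

We define the logic **cgFOWA** by mutual induction. *Terms* over $\Lambda$ are built from constants, weight atoms $w(\bar u)$ and indicators $[\varphi]\in\{0,1\}$ of formulas, using $+$, $\cdot$ and $\sum_y$. *Formulas* are built from relational atoms, equality and the edge relation $E$ of $G$, using $\neg,\vee,\exists$ and two more rules.

- **(F)** If $f$ is a term over a finite ring and $c$ is an element of that ring, then $f=c$ is a formula.
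- **(P)** If $\mathsf P$ is a predicate on ring elements and $f_1,\dots,f_m$ are terms with free variables among $\bar u$, then "$\bar u$ is a clique tuple and $\mathsf P(f_1,\dots,f_m)$" is a formula.

This logic contains the clique-guarded counting logic cgFOC of [8]. It also contains FOWA₁ [1]. The finite-group quantifiers of FOWA₁ are instances of (F). Its predicates with at most one free variable, and its weight tests, are expressible by (P).

Allowing *distance guards* means that (P) may instead require the entries of $\bar u$ to be pairwise within some fixed distance.

Fix a finite nonempty set $\Phi$ of formulas $\varphi(\bar x;\bar y)$ with $|\bar x|=k\ge1$ and $|\bar y|=\ell\ge1$. The formula sets learned in [1] are finite up to equivalence. The hypothesis class is

$$\mathcal H=\{\varphi(\,\cdot\,;\bar b):\varphi\in\Phi,\ \bar b\in A^\ell\}.$$

*Empirical risk minimisation* (ERM) asks for a member of $\mathcal H$ making the fewest mistakes on a given sequence of examples from $A^k\times\{0,1\}$. An *agnostic PAC learner* receives independent examples from an arbitrary distribution. With probability at least $1-\delta$, it must return a hypothesis whose error is within $\varepsilon$ of the best in $\mathcal H$. It is *proper* if it returns a pair $(\varphi,\bar b)\in\Phi\times A^\ell$.

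### 1.2 Previous results

**Small degree.** Grohe and Ritzert [2] gave sublinear-time learners for first-order logic (FO) on structures of small degree. Extensions to counting appear in [3, 4].

The main theorem of [1] treats FOWA₁ on structures of degree $d$. After $n\,d^{O(1)}$ preprocessing, its learner uses $O(\log(n/\delta)/\varepsilon^2)$ examples and time $(\log n+d+1/\varepsilon+\log(1/\delta))^{O(1)}$. It returns a formula from a different set $\Phi^*$ over an expanded structure. The paper conjectures an extension to distance guards.

**Strings and trees.** An index permits sublinear-time consistent learning of unary MSO concepts on strings and trees [5, 6].

**Nowhere dense classes.** Bounds on VC dimension and density are known for FO and for logics with counting and weights [8, 10, 11]. Van Bergerem, Grohe and Ritzert [7] gave a fixed-parameter learner for FO, which may increase the quantifier rank and the number of parameters.

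The strongest algorithms we know are those of van Bergerem, Lange and Schweikardt [8] for cgFOC on classes of locally bounded expansion. Van Bergerem and Schweikardt [9] extended them to effectively nowhere dense classes. For Boolean concepts, they enumerate hypotheses in order of accuracy after a computation that is almost linear in $n$.

For a fixed sample size $t$, one can also treat the sample as $kt$ extra free variables and use constant-time query answering [9, 14]. The formula, the index and the constants then all depend on $t$. Those theorems give no polynomial bound on this dependence.

### 1.3 New results

Call $K\subseteq A$ a *kernel for* $X\subseteq A$ if, for every $\varphi\in\Phi$ and $\bar b\in A^\ell$, some $\bar b'\in K^\ell$ satisfies

$$\varphi(\bar a;\bar b)\iff\varphi(\bar a;\bar b')\qquad\text{for all }\bar a\in X^k.$$

Hidden constants below depend on the signature, $\Phi$, $\mathcal C$ and $\eta$. They never depend on $n,d,t,\varepsilon$ or $\delta$. All algorithms are deterministic.

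**Theorem 1 (kernels).** Let $\Phi$ be a finite set of cgFOWA formulas.

**(a)** Let $\mathcal C$ be effectively nowhere dense and let $\eta>0$. Given $\mathcal A$ with $G\in\mathcal C$, one can build an index in time $O(n^{1+\eta})$. The index evaluates the formulas of $\Phi$ in constant time. Given any set $X$ of size $t\ge1$, it returns a kernel of size $O(t^{1+\eta})$ in time $O(t^{2+\eta})$.

**(b)** Given any $\mathcal A$ of degree at most $d$, where $d\ge2$, one can build an index in time $n\,d^{O(1)}$. It evaluates the formulas of $\Phi$ in time $d^{O(1)}$, and returns kernels of size $t\,d^{O(1)}$ in time $t\,d^{O(1)}$. Here distance guards are allowed.

**Theorem 2 (learning).** With the index of Theorem 1, exact ERM and proper agnostic PAC learning are possible within the following bounds.

| | (a) Nowhere dense | (b) Degree $d$ |
|---|---|---|
| Preprocessing | $O(n^{1+\eta})$ | $n\,d^{O(1)}$ |
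| ERM on $t$ examples | $O(t^{\ell+1+\eta})$ | $t^{\ell+1}d^{O(1)}$ |
| Examples for PAC learning | $O\big((1+\log\frac1\delta)/\varepsilon^2\big)$ | $O\big((\log d+\log\frac1\delta)/\varepsilon^2\big)$ |

The PAC learner makes one ERM call. The same index serves all samples and all $t,\varepsilon,\delta$.

Part (a) is the main result. Compared with [8, 9], the learning time is independent of $n$ and polynomial in the sample size, with an exponent that depends on neither the class nor the quantifier rank. To our knowledge this is new even for FO. The logic is also larger: it has ring weights and unguarded modulo-counting quantifiers.

Part (b) covers the structures considered in [1]. It makes the learner proper, replaces $\log n$ by $\log d$, and gives the conjectured learning result for distance guards. Section 8 proves lower bounds. We do not address the multiclass problems of [4, 8].

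The main new ingredient is Lemma 7. In time independent of $n$, it finds $O(|X|^{1+\eta})$ sets of *constant* size such that every vertex is locally separated from $X$ by one of them. A query about a large sample thus reduces to almost linearly many queries of constant size.

### 1.4 Model of computation

We use a RAM with $\Theta(\log n)$-bit words. As in [1], ring operations and predicate tests have unit cost. If an infinite group provides only addition and subtraction, integer multiples cost an extra factor $O(\log n)$, in preprocessing only.

There are two differences from [1].

First, our learner has random access to its index, whereas the learner of [1] has only local access to an expansion of $\mathcal A$. Local access cannot give proper learning, since the only good parameter may lie in a component containing no example.

Second, [1] does not assume commutativity. However, its localisation proof turns sums of products into products of sums, which requires regrouping factors. For FOWA₁ over noncommutative rings, our bounds hold with polynomial preprocessing: evaluate the instances of (P) by brute force at the end of Section 5.

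## 2. Notation and quoted results

For $S\subseteq A$, let $\operatorname{dist}_S$ denote distance in $G-S$. It is infinite if either argument lies in $S$. Put

$$B^S_r(b)=\{v:\operatorname{dist}_S(b,v)\le r\},$$

which is empty if $b\in S$.

We say that $S$ *$r$-separates* two sets or tuples if every path of length at most $r$ between them meets $S$. Paths of length zero count. So $S$ $r$-separates $b$ from $X$ exactly when $B_r^S(b)\cap X=\emptyset$. Taking initial segments of paths gives the following.

> **(Transitivity)** If $T$ $r$-separates $b$ from $X$, and $S$ $r$-separates $b$ from $T$, then $S$ $r$-separates $b$ from $X$.

A class is *nowhere dense* if, for every $r$, it excludes some clique as a depth-$r$ minor. It is *effectively* nowhere dense if the size of this clique is computable from $r$. Examples include planar graphs, all proper minor-closed classes and classes of bounded degree.

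A *graph formula* is an FO formula over $E$ and equality. We use the following facts for an effectively nowhere dense class $\mathcal C$, which we may assume closed under subgraphs. Fix any $r$ and any $\gamma>0$.

**(T1) Weak colouring numbers [13, 15].** Every $H\in\mathcal C$ has a vertex order with $|W(v)|=O(|V(H)|^\gamma)$ for all $v$. Here $W(v)$ consists of the vertices $u$ such that some $v$–$u$ path in $H$ of length at most $r$ has minimum vertex $u$. In particular, $H$ has degeneracy $O(|V(H)|^\gamma)$.

**(T2) Uniform quasi-wideness [15].** There are constants $s_0,N_0$ with the following property. Among any $N_0$ vertices of $G\in\mathcal C$ there are two that lie outside some set $S_0$ of size at most $s_0$ and are $r$-separated by $S_0$.

**(T3) Covers [13, Theorem 6.2].** For $H\in\mathcal C$ with $m$ vertices, one can compute in time $O(m^{1+\gamma})$ a family of *clusters*, with centres, such that:

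- each cluster induces a subgraph of radius at most $2r$;
- each $r$-ball of $H$ lies in some cluster;
- each vertex lies in $O(m^\gamma)$ clusters.

**(T4) Splitter game [13], in the form stated in [9, Section 2].** In each round, Connector chooses a subgraph of the current graph with radius at most $r$, together with a centre. Splitter deletes some of its vertices, and play continues on the rest of that subgraph. There is a constant $\lambda=\lambda(\mathcal C,r)$ such that Splitter reaches the empty graph within $\lambda$ rounds, deleting at most $\lambda$ vertices in total. Each answer is computable in time linear in the size of Connector's subgraph, using data from earlier rounds.

**(T5) Testing [14], [9, Theorem 1].** After $O(n^{1+\gamma})$ preprocessing, a fixed graph formula can be evaluated on any tuple in constant time. On arbitrary graphs of degree $d$, the corresponding bounds are $n\,d^{O(1)}$ and $d^{O(1)}$, by the FO case of the localisation theorem in [1].

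In case (a), we store tables with $O(\log n)$-bit keys as tries of fan-out $n^\gamma$. Lookups take constant time, and each entry costs $O(n^\gamma)$ to store. In case (b), we use arrays and store each clique tuple at its first entry.

We often obtain exponents such as $1+O(\gamma)$, where the constant in the exponent is independent of $\gamma$. Choosing $\gamma$ small then gives $1+\eta$.

## 3. Cells and packings

A *cell of radius $R$* is a triple $\nu=(S_\nu,C_\nu,U_\nu)$ of vertex sets such that $U_\nu\cap S_\nu=\emptyset$ and

$$B_R^{S_\nu}(b)\subseteq U_\nu\qquad\text{for all }b\in C_\nu.$$

The next construction is a version of the game trees of [9, 13, 14].

**Lemma 3.** Fix $R$ and $\eta>0$. For $G\in\mathcal C$, one can compute in time $O(n^{1+\eta})$ a family of cells of radius $R$ with these properties.

1. The sizes $|S_\nu|$ are bounded in terms of $\mathcal C$ and $R$.
2. Each vertex belongs to $O(n^\eta)$ of the sets $C_\nu\cup U_\nu$.
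3. Given a set $T$ of bounded size, one can list cells $\nu_1,\dots,\nu_m$ in constant time such that every vertex $b$ lies in some $C_{\nu_i}$. For the first such $i$, the set $S_{\nu_i}$ $R$-separates $b$ from $T$. The bound on $m$ depends only on $\mathcal C$, $R$ and $|T|$.

*Proof.* We build a tree with root $(\emptyset,A,A)$. At a node $(S,C,U)$ with $U\ne\emptyset$, apply (T3) to $G[U]$ with $r=2R$. For each $a\in U$, record a cluster $Q(a)$ that contains its $2R$-ball in $G[U]$.

For every cluster $Q$, let Connector play $G[Q]$ in the game of radius $4R$, and let $Z$ be Splitter's answer. Create the child

$$\big(S\cup Z,\ \ \{b\in C\setminus S:B_R^S(b)\subseteq Q\},\ \ Q\setminus Z\big).$$

This is a cell, and its last two sets lie in $Q$.

By (T4), the depth of the tree and all $|S_\nu|$ are at most $\lambda$. Each vertex lies in $O(n^{\lambda\gamma})$ clusters overall. The vertices whose $R$-ball or $2R$-ball in $G[U]$ lies inside $Q$ can be found by breadth-first search in $G[Q]$, starting from the vertices with a neighbour in $U\setminus Q$. Since $|E(G)|=O(n^{1+\gamma})$, the construction takes time $O(n^{1+O(\gamma)})$.

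Given $T$, start at the root. From each visited node $(S,C,U)$, visit the children for the clusters $Q(a)$ with $a\in T\cap U$. List the visited nodes by nonincreasing depth.

Let $(S,C,U)$ be the first listed node with $b\in C$. It exists because the root is listed. Suppose that some $a\in T$ lies in $B_R^S(b)$. Then $b\notin S$, and $B_R^S(b)$ lies in the $2R$-ball of $a$ in $G[U]$, hence in $Q(a)$. So $b$ belongs to the middle set of a deeper visited node, a contradiction. ∎

In case (b), we use only the cell $(\emptyset,A,A)$. Given $X$, we list its $R$-neighbourhood $N_R(X)$ explicitly. It has size at most $|X|d^{O(1)}$, and every other vertex is $R$-separated from $X$ by $\emptyset$.

Let $(S,C,U)$ be a cell of radius $R\ge3\rho$, and let $D\subseteq C\setminus S$. A *$\rho$-packing* of $D$ is an inclusion-maximal set $\Pi\subseteq D$ whose balls $B_\rho^S(v)$ are pairwise disjoint. The operation $\operatorname{Pick}_j(X)$ returns $j$ members of $\Pi$ whose balls miss $X$. If there are fewer than $j$ such members, it returns all of them.

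**Lemma 4.** A packing can be built with $O(\sum_{u\in U}(1+\deg u))$ steps and table operations, so that $\operatorname{Pick}_j(X)$ takes time $O(|X|+j)$.

Suppose that $|Z|<j$ and that $S$ $3\rho$-separates some $b\in D$ from $X\cup Z$. Then $S$ $\rho$-separates some member of $\operatorname{Pick}_j(X)$ from $X\cup Z$.

*Proof.* Build $\Pi$ greedily. For each vertex of $U$, maintain its distance to $\Pi$ in $G-S$, truncated at $2\rho+1$. After an insertion, update these values by a breadth-first search that continues only through vertices whose value decreases. Each value decreases at most $2\rho+1$ times, which gives the construction bound.

Record for each vertex the member of $\Pi$ whose ball contains it, if there is one. To answer a query, mark the at most $|X|$ members recorded for vertices of $X$, and scan $\Pi$.

If $j$ members are returned, one of their disjoint balls misses $Z$. Otherwise every member whose ball misses $X$ is returned. By maximality, the ball of some $v\in\Pi$ meets $B_\rho^S(b)$. Then $B_\rho^S(v)\subseteq B_{3\rho}^S(b)$. This ball misses $X\cup Z$, and so $v$ is returned. ∎

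## 4. Splitting an expression along a separator

An *expression* is a formula or a term. It is a *core expression* if it does not use (P). We define its *rank* as follows.

- Graph formulas have rank 0. All other atoms and all ring constants have rank 1.
- Connectives, ring operations, indicators and (F) take the maximum rank of their arguments, except that every term has rank at least 1.
- $\sum_y$ adds 1. So does $\exists y$, unless it is applied to a graph formula.

A *scheme* is a finite sequence of core formulas $\pi_i(\bar z,p_1,\dots,p_i)$. A *run* on a tuple $\bar s$ is a tuple $\bar p$ in which each $p_i$ satisfies $\pi_i(\bar s,p_1,\dots,p_{i-1},\cdot)$ if any element does. Otherwise $p_i$ is arbitrary. Schemes can be concatenated.

Given blocks of variables $\bar x_1,\dots,\bar x_m$, a *piece* is a core expression whose free variables lie among $\bar x_i,\bar z,\bar p$ for a single $i$. A *split formula* is a Boolean combination of pieces. A *split term* is a polynomial in pieces.

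The following lemma is a form of rank-preserving locality, an idea due to [13]. See [12] for a version on weighted structures and [10] for locality relative to a separator. It is essential here that $r$ does not depend on the size of the separator.

**Lemma 5.** For every core expression $f$ there is an $r\ge1$ with the following property. Fix any length for $\bar z$, and any blocks $\bar x_1,\dots,\bar x_m$ ($m\geq 1$) that partition a list containing the free variables of $f$. Then there are a scheme and a split expression $f^*$ such that

$$f(\bar a_1,\dots,\bar a_m)=f^*(\bar a_1,\dots,\bar a_m,\bar s,\bar p)$$

whenever $\bar p$ is a run on $\bar s$ and the set $S$ of entries of $\bar s$ pairwise $r$-separates the tuples $\bar a_i$.

All pieces have rank at most that of $f$. All formulas of the scheme have rank strictly smaller than that of $f$.

*Proof.* We use structural induction, treating graph formulas as a base case.

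In both base cases, first distinguish which block variables equal which variables $z_j$, and substitute $z_j$ for them. These cases can be made mutually exclusive, and they are described by split formulas. So we may assume that the remaining block entries lie outside $S$. Both base cases use the empty scheme.

**Atoms and constants.** Take $r=1$. If an atom still contains variables from two blocks, their values are distinct and nonadjacent, so the atom is false or zero. Otherwise it is a piece. Constants are pieces.

**Graph formulas.** Let $q$ be the ordinary quantifier rank. Obtain $G'$ from $G$ by deleting all edges incident with $S$ and adding, for each $j$, colours for "equal to $s_j$" and "adjacent to $s_j$ in $G$". The formula translates into one of quantifier rank $q$ over $G'$.

By Gaifman's theorem [16], the translation is a Boolean combination of sentences and $7^q$-local formulas. Put $r=2\cdot7^q+1$. The relevant neighbourhood in $G'$ is then the disjoint union of the neighbourhoods of the blocks and some isolated vertices of $S$.

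By the Feferman–Vaught theorem for disjoint unions, each local formula is a Boolean combination of formulas about single parts. Translating back to $(G,\bar s)$ gives pieces that are graph formulas.

**Quantifier-free operations.** Take the largest radius and concatenate the schemes. Split expressions are closed under connectives and ring operations. The indicator of a split formula is a polynomial in the indicators of its pieces. For (F), distinguish the finitely many possible values of each piece.

**Quantifiers.** Let $f$ be $\sum_y g$ or $\exists y\,g$. Let $\rho$ be the radius for $g$, and put $r=6\rho$. Let $\operatorname{near}_i(y)$ be the graph formula saying that $y$ has $\operatorname{dist}_S$ at most $\rho$ from some entry of $\bar x_i$. Each $y$ is near at most one block.

Apply the induction hypothesis with $y$ added to block $i$. This gives a split expression $g_i$ that equals $g$ when $y$ is near block $i$. Apply it also with $y$ as a block of its own. This gives $g_0$, which equals $g$ when $y$ is near no block. Concatenate the schemes.

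For a sum, we have

$$\sum_y g=\sum_y g_0+\sum_{i=1}^m\sum_y[\operatorname{near}_i(y)]\,(g_i-g_0).$$

Expand into monomials and move the factors without $y$ outside the sums. Each remaining sum involves at most one block $\bar x_i$. It is therefore a piece, of rank at most that of $f$.

For an existential quantifier, we have

$$\exists y\,g\iff\bigvee_i\exists y\,(\operatorname{near}_i(y)\wedge g_i)\ \vee\ \exists y\,\Big(g_0\wedge\bigwedge_i\neg\operatorname{near}_i(y)\Big).$$

Use disjunctive normal forms and move the conjuncts without $y$ outside the quantifiers. The first $m$ disjuncts become split. It remains to split formulas of the form

$$\theta=\exists y\,\Big(\beta(y)\wedge\bigwedge_i\neg\operatorname{near}_i(y)\Big),$$

where $\beta$ has rank at most that of $g$ and free variables among $y,\bar z,\bar p$.

Let $N$ be the total number of block variables. Extend the scheme by $u_0,\dots,u_N$. The formula $\pi'_j$ for $u_j$ says that $\beta(u_j)$ holds, $u_j\notin S$, and $\operatorname{dist}_S(u_j,u_h)>2\rho$ for all $h<j$. Its rank is at most that of $g$.

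We claim that $\theta$ holds exactly when at least one of the following does.

1. $\beta(z_j)$ holds for some $j$.
2. All of $\pi'_0,\dots,\pi'_N$ hold.
3. There is a $j$ such that, for every $i$, some $y\in B_{2\rho}^S(u_j)$ satisfies $\beta(y)\wedge\neg\operatorname{near}_i(y)$.

These conditions are split, and their pieces have rank at most that of $f$.

Condition 1 implies $\theta$, because vertices of $S$ are near no block. Under condition 2, each of the $N$ block entries is within distance $\rho$ of at most one $u_j$, so some $u_j$ witnesses $\theta$. Under condition 3, at most one block is near any vertex of $B_{2\rho}^S(u_j)$, since the blocks are $6\rho$-separated. The element supplied for that block witnesses $\theta$. If there is no such block, the element supplied for any block does.

Conversely, let $y$ witness $\theta$, and suppose that conditions 1 and 2 fail. Then $y\notin S$, and some $\pi'_j$ has no solution. Hence $y\in B_{2\rho}^S(u_h)$ for some $h<j$, and condition 3 holds. ∎

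## 5. Evaluation and witnesses

**Proposition 6.** In case (a), after $O(n^{1+\eta})$ preprocessing, each of the following takes constant time:

- evaluating a fixed core expression on a given tuple;
- for a fixed core formula $\psi(\bar x,y)$ and a given $\bar a$, finding $b$ with $\psi(\bar a,b)$, or reporting that none exists.

In case (b), the bounds are $n\,d^{O(1)}$ and $d^{O(1)}$.

*Proof.* Evaluation in rank 0 is (T5). Assume evaluation for ranks at most $q$ and witnesses for ranks below $q$. We construct witnesses for formulas of rank $q$, and we evaluate $\sum_y g$ for terms $g$ of rank $q$. Together with table lookups for atoms, this gives evaluation in rank $q+1$ and completes the induction.

Apply Lemma 5 to the expression in question with blocks $\bar x$ and $y$. Let $r$ be its radius, and take cells of radius $R=3r$. For every cell $\nu$, order $S_\nu$ and compute a run of the corresponding scheme. This uses only witnesses for ranks below $q$. Since $|S_\nu|$ is bounded, only finitely many schemes and pieces occur, and all pieces can be evaluated by assumption.

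**Witnesses.** Label each $b\in C_\nu\setminus S_\nu$ by the truth values of the pieces containing $y$. For each cell and label, build an $r$-packing of the vertices with that label. By Lemmas 3 and 4, this takes total time $O(n^{1+O(\gamma)})$.

Given $\bar a$, list the cells of Lemma 3 for its set of entries $T$. For each listed cell $\nu$, test $\psi(\bar a,\cdot)$ on $S_\nu$ and on the outputs of $\operatorname{Pick}_1(T)$ for all packings of $\nu$.

Suppose $b$ is a witness. Choose a listed cell $\nu$ such that $b\in C_\nu$ and $S_\nu$ $3r$-separates $b$ from $T$. If $b\in S_\nu$, it is tested. Otherwise, Lemma 4 supplies a tested vertex $b'$ that has the same label and is $r$-separated from $T$ by $S_\nu$. By Lemma 5, $b'$ is also a witness.

**Sums.** Write the split form of $g$ at cell $\nu$ as

$$g_\nu(\bar a,b)=\sum_j\alpha_{\nu,j}(\bar a)\,\beta_{\nu,j}(b).$$

Let $\nu_1,\dots,\nu_m$ be the cells listed for $T$, and put $C_i=C_{\nu_i}$. On $C_i\setminus\bigcup_{h<i}C_h$ we have $g(\bar a,\cdot)=g_{\nu_i}(\bar a,\cdot)$. Inclusion–exclusion gives

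$$\sum_b g(\bar a,b)=\sum_{i,j}\alpha_{\nu_i,j}(\bar a)\sum_{J\subseteq\{1,\dots,i-1\}}(-1)^{|J|}\sum_{b\in C_i\cap\bigcap_{h\in J}C_h}\beta_{\nu_i,j}(b).$$

We tabulate the innermost sums in advance. To do so, loop over each vertex $b$ and each sequence of at most $m$ cells whose sets $C_\nu$ contain $b$. Each vertex has $O(n^{m\gamma})$ such sequences, and the bound on $m$ is independent of $\gamma$. Missing table entries are zero. A query now takes constant time.

**Case (b).** Use the single cell $\nu=(\emptyset,A,A)$. For witnesses, also test all vertices of $N_R(T)$. For sums, use

$$\sum_b g(\bar a,b)=\sum_j\alpha_{\nu,j}(\bar a)\sum_b\beta_{\nu,j}(b)+\sum_{b\in N_R(T)}(g-g_\nu)(\bar a,b),$$

with the sums $\sum_b\beta_{\nu,j}(b)$ precomputed. Each induction step costs a factor $d^{O(1)}$. ∎

**Removing rule (P).** An innermost instance of (P) contains only core terms. Evaluate it on all clique tuples of the required length, and store the result as a new relation. This does not change the Gaifman graph.

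In case (a), a degeneracy order lets us list these tuples in time $O(n^{1+O(\gamma)})$. In case (b), listing takes time $n\,d^{O(1)}$. Repeating this step turns every cgFOWA formula into a core formula over an expansion of $\mathcal A$, within the preprocessing bounds.

For distance guards in case (b), first store the old edge relation under a new name. Then add a relation joining all pairs within the largest guard distance. The degree becomes $d^{O(1)}$. Every distance guard is now an FO condition that implies the clique guard, so the formula can be written in cgFOWA.

This proves the evaluation claims of Theorem 1. From now on, we may assume that $\Phi$ consists of core formulas. The translation preserves the truth value on every tuple, so parameters found for a translated formula serve the original one.

## 6. Almost linearly many bounded separators

**Lemma 7.** Fix $R\ge1$. There is a constant $\omega=\omega(\mathcal C,R)$ such that the following holds for every $\eta>0$.

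After $O(n^{1+\eta})$ preprocessing of $G\in\mathcal C$, given a set $X$ of size $t\ge1$, one can compute in time $O(t^{2+\eta})$ a family $\mathcal T$ of $O(t^{1+\eta})$ sets of size at most $\omega$. Every vertex of $G$ is $R$-separated from $X$ by some $T\in\mathcal T$.

Closing a set under an operation of almost linear growth is a familiar device in sparsity theory; see [10]. We use a closure that can be computed from pairs of vertices and that leads to separators of constant size.

*Proof.* Put $L=2R$. Let $s_0,N_0$ be given by (T2) for radius $2L$. Put $c=2s_0+1$ and $h=cL$.

For distinct vertices $u,v$, a *$j$-cut* is a set $Z\subseteq A\setminus\{u,v\}$ that meets every $u$–$v$ path of length at most $j$. Call $u,v$ *linked* if they have no $L$-cut of size at most $h$. Let $G^*$ be the graph on $A$ whose edges are the linked pairs.

For each unlinked pair, fix a minimum-size $L$-cut $Z(u,v)$. Being a cut of a given bounded size is expressed by a graph formula. So Proposition 6 lets us test linkedness and compute such a cut in constant time. Define

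$$\operatorname{cl}(Y)=Y\cup\bigcup\{Z(u,v):u,v\in Y\text{ distinct and unlinked}\}.$$

Both $G^*[Y]$ and $\operatorname{cl}(Y)$ can be computed in time $O(|Y|^2)$.

**Claim 1.** For every $\gamma>0$ and every $Y$, the graph $G^*[Y]$ has $O(|Y|^{1+\gamma})$ edges.

A linked pair is either adjacent in $G$ or joined by $c$ internally disjoint paths of length at most $L$. Indeed, the interiors of fewer than $c$ such paths contain at most $h$ vertices, so they do not form a cut.

Let $H\subseteq G$ consist of $Y$ and, for each linked pair in $Y$, its edge or its $c$ paths. Then $|V(H)|=O(|Y|^2)$. Apply (T1) to $H$ with radius $L$, obtaining $|W(v)|\le w=O(|Y|^{\gamma/c})$ for all $v$.

Consider linked pairs $u<v$ in $Y$. At most $w|Y|$ of them have $u\in W(v)$. Any other pair is nonadjacent, and each of its $c$ paths has its minimum in the interior. These minima form a $c$-element set $Q\subseteq W(v)$. Moreover, $u$ has a *fan* to $Q$: paths of length at most $L$ from $u$ to all vertices of $Q$, disjoint except at $u$.

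For a fixed $Q$, fewer than $N_0$ vertices have such a fan. Otherwise (T2) gives two of them that lie outside a set $S_0$ of size at most $s_0$ and are $2L$-separated by it. The set $S_0$ meets at most $s_0$ paths of each fan. Since $c>2s_0$, both fans reach some common vertex of $Q$ while avoiding $S_0$. This contradicts the separation.

So there are at most $|Y|(w+N_0w^c)$ linked pairs in $Y$, which proves Claim 1.

Taking $\gamma=1/2$ shows that the cliques of $G^*$ have size at most a constant $\omega$. Applying Claim 1 to subsets of $Y$ shows that $G^*[Y]$ has degeneracy $O(|Y|^\gamma)$. Hence it has $O(|Y|^{1+\omega\gamma})$ cliques. They can be listed in time $O(|Y|^2+|Y|^{1+\omega\gamma})$.

**Claim 2.** For every $\gamma>0$ and every $Y$, we have $|\operatorname{cl}(Y)|=O(|Y|^{1+\gamma})$.

For $j\le L$, let $M_j(p,q)$ be the union of all inclusion-minimal $j$-cuts of size at most $h$ for the pair $p,q$ in $G$. Every such cut appears at a leaf of the following search tree: start with the empty set, fix a path that is not yet met, and branch on its interior vertices, to depth at most $h$. Therefore $|M_j(p,q)|\le hL^h$.

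For each $z\in\operatorname{cl}(Y)\setminus Y$, choose $u,v\in Y$ with $z\in Z=Z(u,v)$. By minimality of $Z$, some $u$–$v$ path $P_z$ of length at most $L$ meets $Z$ exactly in $z$. Let $H$ be the union of $Y$ and these paths. Again $|V(H)|=O(|Y|^2)$. Apply (T1) with radius $L$, obtaining $|W(\cdot)|\le w=O(|Y|^{\gamma/2})$.

By symmetry, assume that $z$ lies on the part of $P_z$ from $u$ to the minimum vertex of $P_z$. Walking from $u$, call a vertex a *record* if it is smaller than all earlier vertices. Both $u$ and the minimum vertex are records, and all records lie in $W(u)$.

If $z$ is not a record, it lies strictly between two consecutive records $p,q$. Let $j$ be the length of the segment between them. Then $Z$ is a $j$-cut for $p,q$ in $G$. Otherwise we could replace the segment and obtain a $u$–$v$ walk of length at most $L$ avoiding $Z$.

Every minimal $j$-cut inside $Z$ contains $z$, because the segment meets $Z$ only in $z$. Thus $z\in M_j(p,q)$ with $p,q\in W(u)$. It follows that

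$$|\operatorname{cl}(Y)\setminus Y|\le |Y|\,(w+w^2\cdot L\cdot hL^h),$$

which proves Claim 2.

Now put $Y_0=X$, $Y_{i+1}=\operatorname{cl}(Y_i)$ and $N=(\omega+2)^R$.

**Claim 3.** Every vertex $b$ is $R$-separated from $X$ by a possibly empty clique of $G^*[Y_N]$.

Call $u\in Y_i$ *visible at stage $i$* if some $b$–$u$ path of length at most $R$ meets $Y_{i+1}$ only in $u$. The vertices visible at stage $i$ form a clique of $G^*$. Indeed, two distinct visible vertices $u,v$ are joined by a walk of length at most $L$ that avoids $Y_{i+1}\setminus\{u,v\}$. If they were unlinked, this set would contain the cut $Z(u,v)$.

On every path of length at most $R$ from $b$ to $X$, place a token at the final vertex. The *position* of a token is its distance from $b$ along its own path. At the start of stage $i$, all tokens will lie in $Y_i$. During the stage:

- a token on a visible vertex stays where it is;
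- every other token moves to an earlier vertex of its path that belongs to $Y_{i+1}$.

Such an earlier vertex exists by the definition of visibility. Tokens at position 0 never move.

If no token moves in some stage, then the visible vertices meet every path of length at most $R$ from $b$ to $X$. So it suffices to show that tokens move in fewer than $N$ stages.

Let $e_j$ be the number of stages in which some token leaves a position at least $j$. Then $e_{R+1}=0$. The stages not counted by $e_{j+1}$ form at most $e_{j+1}+1$ intervals. Within such an interval, no token arrives at position $j$.

After the first stage of the interval, the tokens at position $j$ occupy at most $\omega$ vertices, since those vertices were visible. Whenever one of these tokens later moves, all tokens on its vertex move. That vertex then carries no token at position $j$ for the rest of the interval. Hence tokens leave position $j$ in at most $\omega+1$ stages of the interval. This gives

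$$e_j+1\le e_{j+1}+(\omega+1)(e_{j+1}+1)+1=(\omega+2)(e_{j+1}+1).$$

Thus $e_1<N$, and no token moves in one of the stages $0,\dots,N-1$. This proves Claim 3.

The algorithm computes $Y_N$ and returns all cliques of $G^*[Y_N]$. The constants $N$ and $\omega$ do not depend on $\gamma$. By Claims 1 and 2, it returns $O(t^{1+O(\gamma)})$ sets in time $O(t^{2+O(\gamma)})$. Claim 3 gives correctness. ∎

The auxiliary graphs $H$ and their orders are used only in the analysis. Their size is polynomial in $t$, which is why no factor $n^\gamma$ appears in the query bounds.

## 7. Proof of Theorem 1

It suffices to treat one core formula $\varphi(\bar x;\bar y)$, since we can take the union of the kernels over $\Phi$. Let $r$ be its radius from Lemma 5. Define

$$a_0=0,\qquad a_{i+1}=3(a_i+r),\qquad R=a_\ell.$$

**The index.** Build cells of radius $R$. In case (a), also build the index of Lemma 7.

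For each cell $\nu$ and each nonempty $I\subseteq\{1,\dots,\ell\}$, apply Lemma 5 with separator $S_\nu$ and two blocks. One block is $\bar y_I$. The other consists of $\bar x$ and the remaining variables of $\bar y$. Compute and fix a run of the scheme.

The *label* of a tuple in $A^I$ is the list of truth values of the pieces for the block $\bar y_I$. There are boundedly many labels. For each $i<\ell$ and each label $\tau$, let

$$D(\nu,I,i,\tau)=\{v\in C_\nu\setminus S_\nu:\text{some tuple in }B_{a_i}^{S_\nu}(v)^I\text{ has label }\tau\}.$$

The condition on $v$ is expressed by one of finitely many core formulas, with $S_\nu$ and the run as further arguments. By Proposition 6, we can test it and find a witnessing tuple $\bar c(v)$, one coordinate at a time.

For each of these sets, store the witnessing tuples and an $(a_i+r)$-packing. The packing is defined because $3(a_i+r)\le R$. By Lemmas 3 and 4, the total time is within the stated preprocessing bounds.

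**One extension step.** Given $X$, we define a set $X^+\supseteq X$.

In case (a), compute $\mathcal T$ by Lemma 7, and select all cells that Lemma 3 lists for the sets $T\in\mathcal T$. This selects $O(|X|^{1+\gamma})$ cells. By transitivity, each vertex $b$ has a selected cell $\nu$ such that

$$b\in C_\nu\quad\text{and}\quad S_\nu\text{ $R$-separates $b$ from }X. \tag{1}$$

In case (b), select the single cell and put $N_R(X)$ into $X^+$. Then (1) holds for every $b\notin N_R(X)$.

In both cases, put $X$ and all selected sets $S_\nu$ into $X^+$. For each packing of each selected cell, also add the entries of $\bar c(v)$ for all $v\in\operatorname{Pick}_\ell(X)$.

In case (a), $X^+$ has size $O(|X|^{1+\gamma})$ and is computed in time $O(|X|^{2+\gamma})$. In case (b), both bounds are $|X|d^{O(1)}$.

Call two parameter tuples *$X$-equivalent* if they give $\varphi$ the same values on $X^k$.

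**Claim.** If $\bar b$ has exactly $m<\ell$ coordinates in $X$, then some $X$-equivalent tuple has at least $m+1$ coordinates in $X^+$.

Choose a coordinate $b=b_j\notin X$. If $b\in X^+$, keep $\bar b$. Otherwise choose a selected cell $\nu$ satisfying (1), and put $S=S_\nu$. Then $b\notin S$, because $S\subseteq X^+$.

There are $\ell$ intervals $(a_i,a_{i+1}]$ with $0\le i<\ell$, and only $\ell-1$ other coordinates. Choose $i$ so that no value $\operatorname{dist}_S(b,b_h)$ lies in $(a_i,a_{i+1}]$. Put

$$I=\{h:b_h\in B_{a_i}^S(b)\},\qquad Z=\{b_h:h\notin I\},\qquad\rho=a_i+r.$$

Then $j\in I$ and $|Z|<\ell$. By (1), no coordinate indexed by $I$ lies in $X$. Since $3\rho=a_{i+1}\le R$, the set $S$ $3\rho$-separates $b$ from $X\cup Z$.

Let $\tau$ be the label of $\bar b_I$, so that $b\in D(\nu,I,i,\tau)$. By Lemma 4, the packing of this set returns a vertex $v$ that is $\rho$-separated from $X\cup Z$ by $S$. The entries of $\bar c(v)$ lie in $B_{a_i}^S(v)$, so $S$ $r$-separates $\bar c(v)$ from $X\cup Z$. The same holds for $\bar b_I$.

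The tuples $\bar c(v)$ and $\bar b_I$ have the same label. By Lemma 5, replacing $\bar b_I$ with $\bar c(v)$ preserves the value of $\varphi(\bar a;\bar b)$ for every $\bar a\in X^k$. The replacement keeps the $m$ coordinates in $X$ and puts every coordinate indexed by $I$ into $X^+$. This proves the claim.

**The kernel.** Put $X_0=X$ and $X_{i+1}=X_i^+$, and return $K=X_\ell$. Since $X\subseteq X_i$, tuples that are $X_i$-equivalent are $X$-equivalent. By the claim and induction, every parameter tuple is $X$-equivalent to one with at least $i$ coordinates in $X_i$. Hence $K$ is a kernel.

In case (a), its size is $O(t^{(1+\gamma)^\ell})$ and the time is $O(t^{(2+\gamma)(1+\gamma)^{\ell-1}})$. A sufficiently small $\gamma$ gives the stated bounds. In case (b), size and time are $t\,d^{O(1)}$. ∎

## 8. Learning and its limits

We use the fundamental theorem of statistical learning [17, Theorem 6.8]. For a class of VC dimension $v\ge1$, ERM is an agnostic PAC learner with $O((v+\log(1/\delta))/\varepsilon^2)$ examples. For sufficiently small $\varepsilon$ and $\delta$, every learner needs this many examples, up to a constant factor.

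**Proof of Theorem 2.** Let $X$ be the set of entries of the $t$ examples, so $|X|\le kt$. Compute a kernel $K$ for $X$. Evaluate every pair $(\varphi,\bar b)\in\Phi\times K^\ell$ on all examples, and return one with the fewest mistakes. By the definition of a kernel, it is optimal in all of $\mathcal H$.

In case (a), apply Theorem 1 with $\eta/\ell$ in place of $\eta$. The time is

$$O\big(t^{2+\eta/\ell}+t\,|K|^\ell\big)=O(t^{\ell+1+\eta}).$$

In case (b), it is $t^{\ell+1}d^{O(1)}$.

Suppose that $\mathcal H$ shatters $v$ tuples. A kernel $K$ for their entries must satisfy $2^v\le|\Phi|\,|K|^\ell$. In case (a), this gives $2^v=O(v^{\ell+\eta})$, so $v=O(1)$. In case (b), it gives $2^v\le v^\ell d^{O(1)}$, so $v=O(\log d)$. The sample bounds follow. ∎

The following standard constructions show where Theorem 2 cannot be improved.

**Proposition 8.**

1. Let $\mathcal C$ be closed under subgraphs and not nowhere dense. For some FO formula $\varphi(x;y)$, no learner on $\mathcal C$ has sample complexity independent of the graph. This holds for improper learners and with unlimited preprocessing.
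2. The sample bound in Theorem 2(b) is optimal up to a constant factor, already for the formula $E(x,y)$.
3. Under the Exponential Time Hypothesis, no algorithm that takes the formula as input solves exact ERM in time $f(\varphi)\,t^{o(\ell)}$ after $f(\varphi)\,n^{O(1)}$ preprocessing, for a computable $f$. This holds even on edgeless graphs.

*Proof.* Let $P_m$ be the bipartite incidence graph between $\{1,\dots,m\}$ and its subsets.

(1) There is a $p\ge1$ such that $\mathcal C$ contains every graph with each edge replaced by a path of length $p$ [15]. On this subdivision of $P_m$, the formula $\operatorname{dist}(x,y)\le p$ shatters $\{1,\dots,m\}$. The sample lower bound therefore grows with $m$. It applies to a fixed, known hypothesis class, so preprocessing does not help.

(2) For $m=\lfloor\log_2d\rfloor$, the graph $P_m$ has degree at most $d$, and $E(x,y)$ shatters $m$ vertices.

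(3) Given a graph $F$, use the edgeless graph on $V(F)$ as the structure. Take each edge of $F$, in one orientation, as a positive example. Let

$$\varphi(x_1,x_2;\bar y)=\bigvee_{i\ne j}(x_1=y_i\wedge x_2=y_j).$$

Some parameter tuple classifies $\binom\ell2$ examples correctly if and only if $F$ has an $\ell$-clique. Under the Exponential Time Hypothesis, this cannot be decided in time $g(\ell)\,|V(F)|^{o(\ell)}$ for any computable $g$ [18]. ∎

Finally, distance guards cannot be added to part (a). Guards of distance two already give unbounded VC dimension on coloured trees of height two [8].
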